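\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{remarks}{Remarks}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dM}{\overline{\partial}_M}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Complex Green operator: limits of interpolation and symmetry]{Sobolev estimates for the complex Green operator: the limits of interpolation and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact pseudoconvex orientable CR-submanifold of $\C^n$ of hypersurface type, of CR-dimension $m-1$. Biard and Straube proved that compactness of the complex Green operator interpolates between form degrees, and that Sobolev estimates are symmetric under $(p,q)\mapsto(m-p,m-1-q)$. We determine when Sobolev estimates interpolate: $W^s$-estimates for $(0,q_1)$- and $(0,q_2)$-forms imply those in all intermediate degrees, on every $M$, if and only if $q_2-q_1\le3$. For longer gaps, estimates of any fixed high order at both ends imply no estimate of fixed positive order in between. We also show that the change of $p$ in the symmetry is necessary, even for exact regularity. If a general Hermitian metric on $\C^n$ is allowed, exact regularity itself fails to interpolate.
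\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\C^n$ be a smooth compact pseudoconvex orientable CR-submanifold of hypersurface type, and write its CR-dimension as $m-1$. For $1\le q\le m-2$, the Kohn Laplacian on $(p,q)$-forms has a bounded relative inverse, the complex Green operator $G_{p,q}$. It is called exactly regular if it is continuous on the $L^2$-Sobolev space $W^s$ for every $s\ge0$. Sufficient conditions for such estimates can be found in \cite{BoasStraube91,SZ,GS}.

How much does an estimate in one bidegree say about the others? Biard and Straube \cite{BS} give two answers. First, if $G_{p,q_1}$ and $G_{p,q_2}$ are compact, then so is $G_{p,q}$ for $q_1\le q\le q_2$ (see also \cite{Khanh} for hypersurfaces). Second, $G_{p,q}$ satisfies Sobolev estimates if and only if $G_{m-p,m-1-q}$ does. For compactness, the symmetry holds with $p$ fixed. So two questions remain: whether Sobolev estimates interpolate, and whether they are symmetric with $p$ fixed.

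Theorem \ref{T1} answers the first question for $(0,q)$-forms, at each Sobolev level. Estimates in degrees $q_1$ and $q_2$ interpolate if $q_2-q_1\le3$. This follows rather quickly from the relation between Green operators and Szeg\H{o} projections \cite{BoasStraube90,HPR}, once a loss of two derivatives in \cite{HPR} is removed. The main point is that the bound is sharp, for every pair of degrees in every dimension. Given $1\le r\le m-3$ and $0<s_0<s_1<\infty$, we construct $M$ on which $G_{0,r-1}$, $G_{0,r}$ and $G_{0,r+1}$ are unbounded on $W^{s_0}$, while all other $G_{0,q}$ are continuous up to order $s_1$.

Theorem \ref{T2} answers the second question negatively: $G_{0,m-1-q}$ can be exactly regular while $G_{0,q}$ is unbounded on $W^{s_0}$. These two theorems concern the Euclidean metric, as in \cite{BS}. Theorem \ref{T3} shows that interpolation fails even with $s_1=\infty$, for a suitable Hermitian metric on $\C^n$. Whether this can happen for the Euclidean metric is not settled here.

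The examples are worms \cite{DF}, in the higher dimensional form of Calamai and Dall'Ara \cite{CD}, with a nontrivial normal bundle allowed. Irregularity comes from a resonance on the complex manifold inside $M$, as in the work of Barrett \cite{Barrett} and Christ \cite{Christ}. What is new are two ways of preventing resonances in prescribed bidegrees. In Section \ref{S4} the embedding produces a weight of negative curvature, which creates small eigenvalues in selected degrees only, in the spirit of Witten's deformation \cite{Witten}. In Section \ref{S5} the Chern class of the canonical bundle lets a rotation cancel the commutators that obstruct regularity. This is a version of magnetic translation \cite{Zak}.

\section{Preliminaries and notation}

We follow the conventions of \cite{BS}, and put $d=m-1$. Only $p=0$ and $p=m$ will occur, so a $(p,q)$-form is a $(0,q)$-form with values in a line bundle. We omit $p$ when it is fixed. A \emph{metric} consists of Hermitian metrics on $T^{1,0}M$ and on this line bundle, and a volume element. Each Hermitian metric on $\C^n$ induces one, and the Euclidean one is the default.

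The operator $\dM$ has closed range, and the harmonic space $\mathcal H_q$ is finite dimensional for $1\le q\le d-1$ (\cite[Section 2]{BS}). Neither fact depends on the metric. Let $S_q$, $S_q'$ and $H_q=S_q-S_q'$ be the orthogonal projections onto the kernel of $\dM$, its range, and $\mathcal H_q$. The conjugate linear bundle map $\star$ from $(p,q)$-forms to $(m-p,d-q)$-forms is defined by $(f,g)=\int_M f\wedge\star g$. By Stokes' theorem, $\star^{-1}\dM g\perp\ker\dM$ for smooth $g$.

Put $D=\dM+\dM^*$, and let $V_q$ be its domain in degree $q$, with the graph norm $\|\cdot\|_V$. A \emph{null sequence} is a sequence tending to zero weakly in $V_q$, where $1\le q\le d-1$. By density we may take its terms smooth. It satisfies
\begin{equation}\label{basic}
\|f_N\|_V\le C\|Df_N\|+o(1).
\end{equation}
An operator is \emph{negligible} if it maps null sequences to sequences that tend to zero in $L^2$.

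Let $\Sigma=\Sigma^+\cup\Sigma^-$ be the characteristic variety of $D$, and $f=f^++f^-+f^0$ the usual microlocal splitting. Let $L_j$ be local frames of $T^{1,0}M$, and write $[L_j,\overline L_l]\equiv c_{jl}T$ with $c\ge0$. Denote by $c^+$ the action of $c$ on $q$-forms, and put $c^-=\operatorname{tr}c-c^+$. The eigenvalues of $c^+$ and $c^-$ are the sums of $q$ and of $d-q$ Levi eigenvalues, respectively. The Kohn--Morrey identities and G\aa rding's inequality, as used in the proof of \cite[Theorem 2]{BS}, give
\begin{equation}\label{KM}
\|f^0\|_1^2+\sum_j\bigl(\|\overline L_jf^+\|^2+\|L_jf^-\|^2\bigr)+\sum_\pm|(\kappa^\pm Tf^\pm,f^\pm)|\lesssim\|f\|_V^2
\end{equation}
for any smooth Hermitian $\kappa^\pm$ with $-Cc^\pm\le\kappa^\pm\le Cc^\pm$.

\begin{lemma}\label{negl}
A pseudodifferential operator of order zero is negligible if, at every point of $\Sigma^\pm$, its principal symbol vanishes on $\ker c^\pm$.
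\end{lemma}
\begin{proof}
Negligibility is preserved under uniform limits of symbols. Since $D$ is elliptic off $\Sigma$, only the values of the symbol on $\Sigma$ matter. Taking $\kappa^\pm=(c^\pm)^2$ in \eqref{KM} gives $\|c^\pm f^\pm\|_{1/2}\lesssim\|f\|_V$, so $f\mapsto c^\pm f^\pm$ is negligible. If $a$ is the symbol, then $a(c^\pm+\delta)^{-1}c^\pm\to a$ uniformly on $\Sigma^\pm$ as $\delta\downarrow0$, by Dini's theorem.
\end{proof}

Fix a positive, self-adjoint, invertible pseudodifferential operator $\Lambda$ that preserves degrees and has principal symbol $|\xi|$. Then $\Lambda^sD\Lambda^{-s}-D$ has order zero. Put $V_q^s=\Lambda^{-s}V_q=\{f\in W^s:Df\in W^s\}$.

\begin{lemma}\label{crit}
Let $1\le q\le d-1$ and $s\ge0$.

(a) If $G_q$ is continuous on $W^s$, then $G_q$, $H_q$, $DG_q$, $G_qD$, $S_{q-1}$, $S_q$, $S'_q$ and $S'_{q+1}$ are continuous on $W^\sigma$ for $|\sigma|\le s$.

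(b) Let $U$ be a bounded, invertible, self-adjoint operator such that $U^{\pm1}$ preserve degrees and the domain of $D$. Suppose that $B=U\Lambda^sD\Lambda^{-s}U^{-1}-D$ is bounded, and that
\[
\|Bf_N\|+\|B^*f_N\|\le\tfrac12\|Df_N\|+o(1)
\]
for every null sequence in $V_q$. Then $G_q$ is continuous on $W^s$.
\end{lemma}
\begin{proof}
(a) Duality and interpolation give the claim for $G_q$. For large $\lambda$ and any $j$, the form $(Df,Dg)+\lambda(f,g)$ on $V_j^\sigma\times V_j^{-\sigma}$ becomes coercive after conjugation by $\Lambda^\sigma$. So $R_j=(\Box_j+\lambda)^{-1}$ maps $(V_j^{-\sigma})^*$ continuously into $V_j^\sigma$. In degree $q$ the spectral theorem gives
\[
\lambda^{-1}H=R+\lambda RG-G,\qquad G=R+\lambda R^2+\lambda^2RGR-2\lambda^{-1}H.
\]
Thus $H_q$ is continuous, and so are $DG_q$, $G_qD$, $S_{q-1}=I-\dM^*G_q\dM$ and $S'_{q+1}=\dM G_q\dM^*$. Finally, $S_q'=\dM R_{q-1}\dM^*(I+\lambda G_q)$.

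(b) Substitute $f=\Lambda^{-s}U^{-1}f'$ and $g=\Lambda^sUg'$. The form $(Df,Dg)$ on $V_q^s\times V_q^{-s}$ becomes $((D+B)f',(D+B^*)g')$ on $V_q\times V_q$. Along a null sequence, its real part on the diagonal is at least $\frac7{16}\|Df_N\|^2+o(1)$. By \eqref{basic}, it is the sum of a coercive and a compact form. Hence $\Box:V_q^s\to(V_q^{-s})^*$ is Fredholm of index zero. Its kernel is contained in $\mathcal H_q$, and the annihilator of its range contains $\mathcal H_q$, so both equal $\mathcal H_q$. For $f\in W^s$ we can therefore solve $\Box g=f-H_qf$ with $g\in V_q^s$, and $G_qf=g-H_qg\in W^s$. The closed graph theorem finishes the proof.
\end{proof}

\section{Worm manifolds and their resonances}

Fix integers $r,\nu\ge1$, and put $k=r+1$ and $d=k+\nu$. Let $X$ be $\C^*\times\C^r$ or $(\C^*)^k$, with coordinates $z=(z_0,z')$ and $\log z_0=x_0+i\theta_0$. For $\beta>0$ put $u=\beta x_0$ and $v=\beta\theta_0$. The function $v$ is multivalued, but $\db v=i\db u$ is not.

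Let $\rho$ be a strictly plurisubharmonic exhaustion of $X$ with connected sublevel sets, a negative minimum, and no critical values in $[0,\infty)$. Put $Y=\{\rho\le0\}$. Let $E\to X$ be a holomorphic line bundle, trivialized on the cover where $\theta_0$ is single valued, with a metric $h|\cdot|^2$ such that $\log h$ is plurisubharmonic. Let $\zeta\in\C^\nu$ be the fiber coordinate of $E^{\oplus\nu}$, and $Z=(Z_0,\dots,Z_{d-1})=(z,\zeta)$. The indices $0,\dots,r$ are called \emph{horizontal}, the others \emph{vertical}.

Put $\chi(x)=C_0e^{-1/x}$ for $x>0$ and $\chi(x)=0$ otherwise. Define $M\subset E^{\oplus\nu}\times\C$ by
\[
\Phi:=e^\rho|w|^2-2\re(we^{-iu})+\chi(\rho)+h|\zeta|^2=0.
\]
Since $e^\rho\Phi=|e^\rho w-e^{iu}|^2+e^\rho h|\zeta|^2+e^\rho\chi(\rho)-1$, this is the smooth connected boundary of a relatively compact domain. On $M$, $\max\rho\to0$ as $C_0\to\infty$. Put $\eta=\chi'(\rho)+e^\rho|w|^2$. The function $we^{v-iu}$ is holomorphic, and $\chi'/\chi''=O(\rho^2)$. Completing squares gives
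\begin{multline}\label{Hess}
e^{-v}\partial\db(e^v\Phi)\ge(1-C\rho_+^2)\,\eta\,\partial\db\rho+e^\rho|dw+w\,\partial(\rho+v)|^2\\
+h|d\zeta+\zeta\,\partial(\log h+v)|^2+h|\zeta|^2\partial\db\log h
\end{multline}
as Hermitian forms, where $\rho_+=\max(\rho,0)$. We fix $C_0$ large. Then $M$ is pseudoconvex, and strictly so outside
\[
K=M\cap\{w=0\}=Y\times\{0\}.
\]
On $K$ the Levi form is $h|d\zeta|^2$. Any holomorphic embedding of a neighborhood of $M$ in $\C^n$ makes $M$ a CR-submanifold of the required kind.

Near $K$ we use coordinates $(Z,t)$, where $w=e^{iu}(F-it)$ and $F(Z,t)$ is the small solution of
\begin{equation}\label{F}
2F=e^\rho(F^2+t^2)+\chi(\rho)+h|\zeta|^2.
\end{equation}
It is even in $t$. Subscripts on $F$ and $v$ denote derivatives. The equation $\overline L_jw=0$ gives the frame
\begin{equation}\label{frame}
\overline L_j=\frac{\partial}{\partial\overline Z_j}+b_j\frac\partial{\partial t},\qquad b_j=-\frac{i(F_{\bar j}+v_{\bar j}F)+tv_{\bar j}}{1+iF_t}.
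\end{equation}
With $T=-i\partial_t$ we have $[L_j,\overline L_l]=c_{jl}T$. Here $c$ is the restriction of the left-hand side of \eqref{Hess} to $T^{1,0}M$, times a smooth function that equals $1$ on $K$.

On $K$ we have $b_j=0$ and $\partial_tb_j=-v_{\bar j}$. Define $|\xi|$ near $K$ by the sum of $dt^2$ and a metric in the $Z$ variables, and write $e_v=\db v\wedge$. The symbol calculus gives, for $s\in\C$,
\begin{equation}\label{conj}
\Lambda^s\dM\Lambda^{-s}=\dM-se_v+B_s,
\end{equation}
where $B_s$ has order zero and its principal symbol vanishes on $\Sigma|_K$. Consequently, by Lemma \ref{negl}, for real $s$
\begin{equation}\label{conjD}
\Lambda^sD\Lambda^{-s}=D+s(e_v^*-e_v)+B_s',\qquad B_s'\text{ and }(B_s')^*\text{ negligible}.
\end{equation}

Put $\Upsilon_0=1$ and $\Upsilon_m=dZ_0\wedge\dots\wedge dZ_{d-1}\wedge dw$, and write $(p,q)$-forms as $\sum f_J\,d\overline Z_J\wedge\Upsilon_p$. A form is horizontal if only horizontal indices occur. A metric is \emph{split in degree $q$ with weight $\varpi$} if two conditions hold at the points of $K$. Horizontal forms are orthogonal to those containing some $d\bar\zeta_j$, and the squared norm of a horizontal form has density $\varpi\sum|f_J|^2$ with respect to Lebesgue measure in $(Z,t)$. We ignore universal normalizing constants.

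Suppose that the metric is split in degree $r$, and put $\Psi=h^\nu/\varpi$ and $\db_s=\db-se_v$. We call $s\in\C$ a \emph{resonance} if there is a nonzero $y\in W^1_0(Y)$ with
\begin{equation}\label{res}
\int_Y\langle\db_sy,\db_{-\bar s}\,y'\rangle\,\Psi\,dV=0\qquad\text{for all }y'\in W^1_0(Y).
\end{equation}
Here $y,y'$ are functions if $p=0$ and sections of $E^\nu$ if $p=m$, and the inner product and $dV$ are Euclidean in $z$. Equation \eqref{res} depends on $s$ and $\beta$ only through $s\beta$.

A resonance is easy to find when the bundle is trivial, the domain is invariant under rotation of $z_0$, and $\Psi=\Psi(z')$. Take $y$ and $y'$ independent of $\theta_0$, and $s$ real. The terms linear in $s$ integrate to zero. Hence $s=\sqrt{\lambda_1}/\beta$ is a resonance, where $\lambda_1>0$ is the lowest Dirichlet eigenvalue of the quotient
\begin{equation}\label{Ray}
\frac{\int\bigl(|\partial_{x_0}y|^2+4e^{2x_0}|\db_{z'}y|^2\bigr)\Psi\,dx_0\,dV(z')}{\int|y|^2\,\Psi\,dx_0\,dV(z')}.
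\end{equation}

\begin{proposition}\label{irreg}
If $s$ is a resonance and $\sigma\ge|\re s|$, then none of $G_{r-1}$, $G_r$, $G_{r+1}$ is continuous on $W^\sigma$. (Degree $0$ is omitted.)
\end{proposition}
\begin{proof}
By Lemma \ref{crit}(a), it suffices to show that neither $S_r$ nor $S_r'$ is continuous on $W^{\re s}$.

On $M\setminus K$ we have $\re(we^{-iu})>0$. So $\log w=iu+\operatorname{Log}(we^{-iu})$ is a single valued CR function with bounded imaginary part. The functions
\[
\phi_N=N^{-1/2}w^{-(\nu+1)/2}\exp\bigl(-(N+N^{-1}\log w)^2\bigr)
\]
are smooth and CR on $M$, and are concentrated where $\log|w|=-N^2+O(N)$. For fixed $z\in Y$, use \eqref{F} to replace $|\zeta|$ by $F$, and pass to polar coordinates in the $(F,t)$-plane. This shows that $\int|\phi_N|^2\,dV(\zeta)\,dt$ tends to a positive constant times $h^{-\nu}$. For $z\notin Y$ the integrals are uniformly bounded and tend to zero, since $2|w|\ge\chi(\rho)$. So $|\phi_N|^2$ converges weakly to a measure on $K$ with positive density.

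For smooth $a$, the derivatives $\overline L_j(a\phi_N)$ are bounded in $L^2$. Hence an operator of order zero whose symbol vanishes on $\Sigma|_K$ sends $a\phi_N$ to zero in $L^2$. The same holds for $a\overline{\phi_N}$.

Next put
\[
\Theta=\bigwedge_{j=1}^\nu\db(he^v\bar\zeta_j),\qquad\Xi_N=e^{-iu-\nu v}\,\overline{\phi_N}\,\Theta.
\]
Then $\Xi_N$ is a form with values in $E^{-\nu}$. Over the interior of $Y$, the CR function $W=we^{v-iu}$ satisfies $W+\overline W=he^v|\zeta|^2+e^{\rho-v}|W|^2$. Therefore $\dM\overline W\wedge\Theta=O(|w|^2)$, and
\[
\dM\log\bar w\wedge\Theta=-2\,\db v\wedge\Theta+O(|w|).
\]
The contributions of $\bar w^{-(\nu+1)/2}$ and $e^{-iu-\nu v}$ to $\dM\Xi_N$ thus cancel up to $O(|w\phi_N|)$. That of the Gaussian factor is $O(1/N)$ in $L^2$. So $\dM\Xi_N\to0$ in $L^2$ over compact subsets of the interior of $Y$.

Let $a$ be a smooth horizontal $(p,r-1)$-form with coefficients depending on $z$. Let $y$ be smooth and supported in the interior of $Y$. Set
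\[
f_N=\dM\Lambda^{-\bar s}(\phi_Na),\qquad g_N=\star^{-1}\dM\Lambda^{-s}(y\,\Xi_N\wedge\Upsilon_{m-p}).
\]
Both are $(p,r)$-forms, and $S_r$ and $S_r'$ both map $f_N-g_N$ to $f_N$. The operator $\Lambda^{\bar s}\star^{-1}\Lambda^{-s}-\star^{-1}$ is compact, and $dw=-ie^{iu}dt$ on $K$. So \eqref{conj} and the splitting give
\[
\Lambda^{\bar s}f_N=\phi_N\,\db_{\bar s}a+o(1),\qquad\Lambda^{\bar s}g_N=\phi_N\,\omega_y+o(1)
\]
in $L^2$, where, for a constant $c_0\ne0$,
\[
\omega_y=c_0\Psi\sum_{j=0}^r(-1)^j\,\overline{(\db_sy)_j}\;d\bar z_0\wedge\dots\wedge\widehat{d\bar z_j}\wedge\dots\wedge d\bar z_r\wedge\Upsilon_p.
\]
If one of the two projections were continuous on $W^{\re s}$, letting $N\to\infty$ would give
\begin{equation}\label{angle}
\|\db_{\bar s}a\|_{L^2(Y)}\le C\|\db_{\bar s}a-\omega_y\|_{L^2(Y)}.
\end{equation}
By density, \eqref{angle} extends to $y\in W_0^1(Y)$ and to all $a$ in the $L^2$ domain of $\db$ on $Y$.

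Now let $y$ solve \eqref{res}. That equation says exactly that $\db_{\bar s}\omega_y=0$. Note that $\db_s=e^{isu}\db e^{-isu}$. So $\omega_y\ne0$, since otherwise $e^{-isu}y$ would be holomorphic with zero boundary values. As $Y$ is strictly pseudoconvex in a Stein manifold and $r\ge1$, we can solve $\db_{\bar s}a=\omega_y$ in $L^2$. This contradicts \eqref{angle}.
\end{proof}

\section{Interpolation of estimates}\label{S4}

In this section $p=0$. Take $X=\C^*\times\C^r$ and $E$ trivial, and put
\[
\tau=|z'|^2,\quad\rho=x_0^2+\varepsilon^{-2}\tau-1,\quad h=(1+|z_0|^2)^{\alpha_0},\quad\Omega=h^\nu(1+\tau)^{\alpha_1}.
\]
Here $0<\varepsilon<1/2$, and $\alpha_0,\alpha_1$ are positive integers. Write $\Omega^2=\sum|Q_j(z)|^2$ with holomorphic polynomials $Q_j$, and embed $M$ by
\[
(z,\zeta,w)\mapsto(z,\zeta,wQ_1,wQ_2,\dots).
\]
Along $K$, the induced metric is $|dZ|^2+\Omega^2dt^2$. It therefore agrees there with the \emph{model metric}
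\[
\|f\|^2=\sum_J\int|f_J|^2e^{-\psi}\,dV(Z)\,dt,\qquad\psi=-\log\Omega.
\]

By \eqref{frame}, $b_j=z_jb$ for $1\le j\le r$, where $b=-iF_\tau/(1+iF_t)$. Put $\mu=2\re(ib)$. Differentiating \eqref{F} gives
\begin{equation}\label{mu}
\mu=\frac{\varepsilon^{-2}\eta}{(1-e^\rho F)(1+F_t^2)},\qquad\partial_tb=0\text{ on }K.
\end{equation}
The weight $e^{-\psi}$ has large negative curvature. The next inequality shows that this is harmless in low degrees.

\begin{lemma}\label{radial}
Let $r\ge3$ and $0\le g\le r-1$. For smooth functions $f$ supported near $K$, in the model metric,
\[
\sum_{j=1}^r\|\overline L_jf\|^2+g\re((\mu T+\psi_\tau)f,f)\ge g(r-1-g)\|\tau^{-1/2}f\|^2+g((\re\partial_tb)f,f).
\]
\end{lemma}
\begin{proof}
All indices run from $1$ to $r$. Put $\mathcal R=\sum\bar z_j\overline L_j$ and $M_{jl}=z_j\overline L_l-z_l\overline L_j=z_j\partial_{\bar z_l}-z_l\partial_{\bar z_j}$. Lagrange's identity reads
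\begin{equation}\label{Lag}
\tau\sum_j|\overline L_jf|^2=|\mathcal Rf|^2+\sum_{j<l}|M_{jl}f|^2.
\end{equation}
Let $\mathcal J=\sum(z_j\partial_{z_j}-\bar z_j\partial_{\bar z_j})$. On spherical harmonics of bidegree $(a,a')$ in $z'$, the operators $\sum M_{jl}^*M_{jl}$ and $\mathcal J$ act as the scalars $a'(a+r-1)$ and $a-a'$ (see \cite{Folland}).

With $\mathcal E$ the real Euler field in $z'$, we have $\mathcal R=\frac12(\mathcal E-\mathcal J)+\tau b\,\partial_t$. Integration by parts in $\mathcal E$ and $\partial_t$ gives
\[
\re((\mu T+\psi_\tau)f,f)=2\re(\tau^{-1}\mathcal Rf,f)+(\tau^{-1}(\mathcal J+r-1)f,f)+((\re\partial_tb)f,f).
\]
Multiply by $g$, insert \eqref{Lag}, and use $|\mathcal Rf|^2+2g\re(\mathcal Rf\,\bar f)\ge-g^2|f|^2$. The resulting coefficient of $\tau^{-1}|f|^2$ in bidegree $(a,a')$ is
\[
a'(a+r-1)+g(a-a'+r-1)-g^2=(a'+g)(a+r-1-g)\ge g(r-1-g).\qedhere
\]
\end{proof}

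\begin{proposition}\label{gap}
Fix $\beta$ and $\lambda>0$. Choose $\varepsilon$ small, then $\alpha_0$ large, and then $\alpha_1$ large. If $1\le q\le d-1$ and $|q-r|\ge2$, the essential spectrum of the Euclidean $\Box_{0,q}$ lies in $[\lambda,\infty)$.
\end{proposition}
\begin{proof}
Choose a metric on $M$ that equals the model metric near $K$, and whose squared norms are within a factor $2$ of the Euclidean ones in all degrees. The bottom of the essential spectrum of $\Box_q$ is the minimum, over $j\in\{q-1,q\}$, of $\|\dM^{-1}\|_{\rm ess}^{-2}$. Here $\dM^{-1}$ maps the range of $\dM$ to $L^2_{(0,j)}/\ker\dM$. The change of metric alters this number by a factor at most $4$. So it suffices to prove $4\lambda\|f_N\|^2\le\|Df_N\|^2+o(1)$ for null sequences in the new metric.

Take scalar microlocal cutoffs with symbols between $0$ and $1$, equal to $1$ near $\Sigma^\pm|_K$ and supported in small neighborhoods of these sets. By Lemma \ref{negl}, their commutators with $D$ are negligible, and so is the identity minus their sum. We may therefore treat the two localized sequences separately, with $8\lambda$ in place of $4\lambda$. Denote their terms by $f^\pm$.

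If $\kappa\ge0$ is a smooth Hermitian matrix, then
\begin{equation}\label{pos}
\pm\re(\kappa Tf^\pm,f^\pm)\ge o(1).
\end{equation}
Indeed, microlocally $\pm T=R^2$ modulo order $-1$, with $R$ scalar, self-adjoint and of order $1/2$. Moreover, $\frac12(\kappa R^2+R^2\kappa)=R\kappa R+\frac12[R,[R,\kappa]]$, and the last term has order $-1$.

Write $e_j=d\overline Z_j\wedge$ and $P_j=\overline L_j$, so that $\dM=\sum e_jP_j$. The anticommutation relations give the two identities
\begin{align}
\|Df\|^2&=\sum\|P_jf\|^2+\sum([P_j,P_l^*]e_l^*f,e_j^*f),\label{B+}\\
\|Df\|^2&=\sum\|P_j^*f\|^2-\sum([P_j,P_l^*]e_jf,e_lf).\label{B-}
\end{align}
Here
\[
[P_j,P_l^*]=c_{lj}T+\psi_{l\bar j}-\overline L_j\partial_t\bar b_l.
\]
On $K$ the last term equals $F_{tt}F_{l\bar j}$, which vanishes unless $j$ and $l$ are both vertical. For vertical $j$, Lemma \ref{negl} gives $e_j^*f^+\to0$ and $e_jf^-\to0$. So this term contributes $o(1)$ in what follows.

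\emph{The negative part.} If $\alpha_0$ and $\alpha_1$ are large, then $-\partial\db\psi\ge8\lambda|dz|^2$ near $Y$. By \eqref{B-} and \eqref{pos},
\[
\|Df^-\|^2\ge8\lambda\sum_{j\le r}\|e_jf^-\|^2+o(1)=8\lambda(d-q)\|f^-\|^2+o(1).
\]

\emph{The positive part.} If $q\ge r+2$, then $c^+$ is invertible and $f^+\to0$. So assume $1\le q\le r-2$. Put $\gamma=\varepsilon^2/20$ and $\delta=1/(2r\alpha_1)$. On $Y$ we have $\rho_{0\bar0}=1/(2|z_0|^2)>1/20$. By \eqref{Hess} and \eqref{mu}, in a small enough neighborhood of $K$,
\[
c\ge(1-\delta)\,\mu\,\bigl(\gamma|dz_0|^2+|dz'|^2\bigr).
\]
Also $\psi_\tau=-\alpha_1/(1+\tau)$ and $\psi_{\tau\tau}>0$, so that
\[
\partial\db\psi\ge-\alpha_0\nu|dz_0|^2+\psi_\tau|dz'|^2.
\]

Insert these bounds into \eqref{B+}, using \eqref{pos}. The result is a sum over the coefficients $f_J^+$. Those with a vertical index tend to zero and contribute at least $o(1)$. For horizontal $J$, let $q_0=1$ if $0\in J$ and $q_0=0$ otherwise. Put $q'=q-q_0$ and $g=(1-\delta)(q'+\gamma q_0)$. The contribution of $f=f_J^+$ is at least
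\[
\sum_{j=1}^r\|\overline L_jf\|^2+g\re((\mu T+\psi_\tau)f,f)+(g-q')(|\psi_\tau|f,f)-q_0\alpha_0\nu\|f\|^2.
\]
On the support of $f$ we may assume $\tau\le2\varepsilon^2$. By Lemma \ref{radial} and \eqref{mu}, the contribution is at least
\[
\Bigl(\frac{g(r-1-g)}{2\varepsilon^2}+q_0\Bigl(\frac{\gamma\alpha_1}4-\alpha_0\nu\Bigr)-1\Bigr)\|f\|^2+o(1).
\]
If $q_0=0$, then $1/2\le g\le r-2$, and the factor exceeds $8\lambda$ for small $\varepsilon$. If $q_0=1$, then $0\le g\le r-2$, and it exceeds $8\lambda$ for large $\alpha_1$.
\end{proof}

\begin{theorem}\label{T1}
All manifolds below are smooth, compact, pseudoconvex, orientable CR-submanifolds of hypersurface type and CR-dimension $m-1$, with the Euclidean metric. All degrees lie between $1$ and $m-2$.

(i) Let $s\ge0$ and $0\le q_2-q_1\le3$. If $G_{0,q_1}$ and $G_{0,q_2}$ are continuous on $W^s$, then so is $G_{0,q}$ for $q_1\le q\le q_2$.

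(ii) Let $1\le r\le m-3$ and $0<s_0<s_1<\infty$. There is a connected $M$ with the following properties. For $|q-r|\ge2$, $G_{0,q}$ is continuous on $W^s$ for all $0\le s\le s_1$. For $|q-r|\le1$, $G_{0,q}$ is not continuous on any $W^s$ with $s\ge s_0$.
\end{theorem}

Taking $q_1+2\le r\le q_2-2$ in (ii) gives the following.

\begin{corollary}
Let $s>0$ and $1\le q_1\le q_2\le m-2$. Then $W^s$-estimates interpolate between $(0,q_1)$-forms and $(0,q_2)$-forms on every such $M$ if and only if $q_2-q_1\le3$. If $q_2-q_1\ge4$, they imply the estimate in no degree strictly in between.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) We use two known facts. First, if $S_{q-1}$, $S_q$ and $S'_{q+1}$ are continuous on $W^s$, then so is $G_q$ (the second part of the main theorem of \cite{HPR}). Second, for $1\le j\le m-2$, the weighted theory \cite{Nicoara,HR} provides projections onto $\ker\dM$ and $\ker\dM^*$ in degree $j$ that are continuous on both $L^2$ and $W^s$. Thus $W^s$-forms are dense in both kernels.

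By Lemma \ref{crit}(a), for each $j$ with $q_1\le j\le q_2$, at least one of $S_j$ and $S_j'$ is continuous on $W^s$. Now $S_j$ maps $\ker\dM^*$ onto $\mathcal H_j$, and $I-S'_j$ maps $\ker\dM$ onto $\mathcal H_j$. In either case $W^s\cap\mathcal H_j$ is dense in the finite dimensional space $\mathcal H_j$, hence equal to it. So $H_j$, and with it both $S_j$ and $S_j'$, are continuous on $W^s$. The first fact completes the proof.

(ii) Take $\nu=m-2-r$, $\beta=4/s_0$ and $\lambda=64s_1^2\beta^2$, and apply Proposition \ref{gap}. On $K$ the pointwise norm of $e_v^*-e_v$ is $|\db v|\le2\beta$. By \eqref{conjD}, for $0\le s\le s_1$ and $|q-r|\ge2$, the operator $B=\Lambda^sD\Lambda^{-s}-D$ satisfies
\[
\|Bf_N\|+\|B^*f_N\|\le4s\beta\|f_N\|+o(1)\le\tfrac12\|Df_N\|+o(1).
\]
Lemma \ref{crit}(b) with $U=I$ gives the continuity statement.

The metric is split with weight $\Omega$, so $\Psi=(1+\tau)^{-\alpha_1}$. Test \eqref{Ray} with the function that equals $\cos\pi x_0$ for $|x_0|\le1/2$ and zero otherwise, multiplied by a cutoff in $z'$ that is supported in $|z'|<\varepsilon/2$ and equals $1$ near $0$. The quotient tends to $\pi^2$ as $\alpha_1\to\infty$. So for large $\alpha_1$ there is a resonance in $(0,4/\beta)=(0,s_0)$, and Proposition \ref{irreg} applies.
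\end{proof}

\section{Estimates on symmetric bidegrees}\label{S5}

From now on $X=(\C^*)^k$, $\log z_j=x_j+i\theta_j$, $\rho=|x|^2-1$, and $d\ge2k+2$. Let $E$ be defined by the deck transformation
\[
(\theta_0,\zeta)\mapsto(\theta_0+2\pi,\ z_1\cdots z_r\,\zeta),
\]
and give it the metric
\[
h=\exp\bigl(-\theta_0(x_1+\dots+x_r)/\pi+C_1|x|^2\bigr).
\]
For large $C_1$, the function $\log h$ is strictly plurisubharmonic.

The rotations of $\zeta$ and of $z_1,\dots,z_r$ act on the cover of $M$ by CR automorphisms. Call a metric \emph{invariant} if its lift is preserved by the rotations of $\zeta$ and of one of $z_1,\dots,z_r$. For $p=m$, the metric induced by
\[
|dz|^2+h|d\zeta+\zeta\,\partial\log h|^2+|dw|^2
\]
is invariant, and is split with weight $1$ in every degree. By changing the volume element, we obtain an invariant metric with any weight $\varpi(z)$ that is independent of one of $\theta_1,\dots,\theta_r$.

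\begin{proposition}\label{inv}
For an invariant metric, $G_{m,q}$ is exactly regular for $1\le q\le k+1$.
\end{proposition}
\begin{proof}
Say the metric is invariant under rotation of $z_1$. Let $\partial_\vartheta$ generate the rotations of $\zeta$. Let $\mathcal J_1$ and $\ell$ be $-i$ times the Lie derivatives along $\partial_{\theta_1}$ and $\partial_\vartheta$. Both commute with $D$ on the cover. The deck transformation carries $\partial_{\theta_1}$ to $\partial_{\theta_1}+\partial_\vartheta$. Hence
\[
\mathcal X=\mathcal J_1+\frac{\theta_0}{2\pi}\,\ell
\]
descends to $M$. The operator $\ell$ has integer spectrum. On $(\ker\ell)^\perp$ put
\[
\mathcal Z=2\pi\beta\,\ell^{-1}\mathcal X=v+2\pi\beta\,\ell^{-1}\mathcal J_1.
\]
This self-adjoint operator commutes with $\mathbf a=e_v^*-e_v$. On each eigenspace of $\ell$, $e^{i\alpha\mathcal Z}$ is a rotation followed by multiplication by $e^{i\alpha v}$. So $e^{i\alpha\mathcal Z}De^{-i\alpha\mathcal Z}=D+i\alpha\mathbf a$. By Fourier inversion and approximation,
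\begin{equation}\label{comm}
[\varphi(\mathcal Z),D]=\varphi'(\mathcal Z)\,\mathbf a\qquad\text{whenever }\varphi'\in C_0^\infty(\mathbb R).
\end{equation}
We need two further facts.

\emph{The projection onto $\ker\ell$ is negligible.} Since $d-q>k$, the matrix $c^-$ is invertible. By Lemma \ref{negl}, a null sequence is concentrated near $K$, and only the horizontal coefficients of $f_N^+$ matter. The form $\Upsilon_m$ has weight $\nu$ under $\partial_\vartheta$. So the projection retains the part $g_N$ of such a coefficient that has weight $-\nu$. This part involves only spherical harmonics in $\zeta$ of bidegree $(a,a+\nu)$.

Identity \eqref{Lag} holds in the variables $\zeta$ as well, because $F$ depends on $\zeta$ only through $|\zeta|^2$. The eigenvalues $(a+\nu)(a+\nu-1)$ are at least $1$, as $\nu\ge2$. With \eqref{KM}, this shows that $g_N/|\zeta|$ is bounded in $L^2$. Since $g_N$ is concentrated near $\zeta=0$, it tends to zero.

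\emph{For $R\ge1$ and $f\in V_q$,}
\begin{equation}\label{tight}
R\,\|\mathbf 1_{\{|\mathcal Z|>R\}}f\|^2\lesssim\|f\|_V^2.
\end{equation}
Up to order zero, $i\mathcal X$ is the vector field $\partial_{\theta_1}+\frac{\theta_0}{2\pi}\partial_\vartheta$. By \eqref{F} and \eqref{frame}, it equals a complex tangential field plus $O(\eta+|\zeta|^2)\,\partial_t$ near $K$. By \eqref{Hess}, $\eta+|\zeta|^2$ is at most a constant times the smallest Levi eigenvalue. So \eqref{KM} gives
\[
|(\mathcal Xg,g)|\lesssim\|g\|_V^2.
\]
Here the complex tangential terms are integrated by parts where necessary, and $g^+$, $g^-$ have disjoint microsupports. By the Friedrichs lemma, the inequality holds for all $g\in V_q$ in the domain of $\mathcal X$.

For smooth $f$, apply it to the four forms $g=\varphi_+(\pm\mathcal Z)\mathbf 1_{\{\pm\ell>0\}}f$. The signs are independent, and $\varphi_+$ is a smooth increasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. By \eqref{comm}, $\|g\|_V\lesssim\|f\|_V$. On each of the four corresponding spectral subspaces, $\mathcal X$ has a fixed sign and $2\pi\beta|\mathcal X|\ge|\mathcal Z|$. This proves \eqref{tight}.

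Now fix $s\ge0$. Choose $\varphi$ with $\varphi'\in C_0^\infty$, $0\le\varphi'\le1$, and $\varphi'=1$ on $[-R,R]$. Put $U=\exp(-s\varphi(\mathcal Z))$, where functions of $\mathcal Z$ are extended by zero on $\ker\ell$ before exponentiating. By \eqref{conjD} and \eqref{comm}, the operator $B$ of Lemma \ref{crit}(b) is
\[
B=s\,\mathbf a\,(1-\varphi'(\mathcal Z))+UB_s'U^{-1}.
\]
The last term and its adjoint are negligible. The two facts above and \eqref{basic} give
\[
\|Bf_N\|+\|B^*f_N\|\le CsR^{-1/2}\|Df_N\|+o(1),
\]
with $C$ independent of $R$. Take $R$ large and apply Lemma \ref{crit}(b).
\end{proof}

The metric induced by an embedding need not be invariant. The next lemma shows that only the weight matters, and that each degree may use a different rotation.

\begin{lemma}\label{transfer}
Let $p=m$ and $1\le q\le k$. Suppose that in each of the degrees $j=q-1,q,q+1$ a metric is split, with a weight $\varpi_j$ that is independent of one of $\theta_1,\dots,\theta_r$. Then $G_{m,q}$ is exactly regular.
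\end{lemma}
\begin{proof}
Fix $j$ and choose an invariant metric with weight $\varpi_j$. Unmarked operators refer to that metric, and operators with a tilde to the given one. The given inner product in degree $j$ is $(Af,g)$, where $A$ is a positive bundle map. At points of $K$, $A-I$ vanishes on horizontal forms. With $S=S_j$, we have
\[
\widetilde S_j=\bigl(I+S(A-I)S\bigr)^{-1}SA.
\]
By Proposition \ref{inv} and Lemma \ref{crit}(a), $S^\sigma=\Lambda^\sigma S\Lambda^{-\sigma}$ is bounded on $L^2$ for every real $\sigma$. Its adjoint is $S^{-\sigma}$.

We claim that $(A-I)\Gamma$ is compact for every operator of the form $\Gamma=(I-S^\sigma)S^{\sigma'}$. The conjugates of $\dM$ by powers of $\Lambda$ differ by bounded operators, and so do those of $\dM^*$. One conjugate of $\dM$ annihilates $S^{\sigma'}$, another annihilates $S^\sigma$, and a conjugate of $\dM^*$ annihilates $I-S^\sigma$. Hence $\Gamma$ maps $L^2$ continuously into $V_j$. For $j\ge1$ the claim follows from Lemma \ref{negl}.

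For $j=0$, let $f_N$ be the image under $\Gamma$ of a sequence tending weakly to zero. Then $g_N=\Lambda^\sigma G_1\dM\Lambda^{-\sigma}f_N$ is a null sequence in $V_1$, and $f_N=(\dM^*+B)g_N$ with $B$ of order zero. Integration by parts gives
\[
\|(A-1)f_N\|^2\lesssim\|(A-1)g_N\|+\|(A-1)Bg_N\|,
\]
which tends to zero by Lemma \ref{negl}. This proves the claim.

Write $A-I=A_1A_2$, with $A_2=|A-I|^{1/2}$ and $A_1=\operatorname{sgn}(A-I)A_2$. Since $\|A_if\|^2\le\|(A-I)f\|\,\|f\|$, the operators $A_i\Gamma$ are compact as well. The identity
\[
S^s-S=(I-S)S^s-\bigl((I-S^{-s})S\bigr)^*
\]
then shows that $A_2(S^s-S)A_1$ is compact.

Recall that $I+PQ$ is Fredholm of index zero if and only if $I+QP$ is. As $I+S(A-I)S$ is invertible on $L^2$, this property passes successively to $I+A_2SA_1$, to $I+A_2S^sA_1$, and to $I+S^s(A-I)S^s$. The last operator differs from $\Lambda^s(I+S(A-I)S)\Lambda^{-s}$ by a compact one. So for $s\ge0$, $I+S(A-I)S$ is Fredholm of index zero on $W^s$. Being injective, it is invertible there.

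Thus $\widetilde S_j$ is continuous on every $W^s$, including $s<0$ by duality. For $j\ge1$, the map $\widetilde S_jA^{-1}:\mathcal H_j\to\widetilde{\mathcal H}_j$ is injective, hence bijective. So $\widetilde{\mathcal H}_j$ consists of smooth forms, and $\widetilde S_j'$ is continuous on every $W^s$ too.

Finally, for $j=q,q+1$ let $\mathcal K_j=\dM^*G_j$, taken in any invariant metric. The canonical solution operators of the given metric are $\widetilde{\mathcal K}_j=(I-\widetilde S_{j-1})\mathcal K_j\widetilde S'_j$. They are continuous on $W^s$ for all real $s$. So are their adjoints, and so is
\[
\widetilde G_q=\widetilde{\mathcal K}_q^*\widetilde{\mathcal K}_q+\widetilde{\mathcal K}_{q+1}\widetilde{\mathcal K}_{q+1}^*.\qedhere
\]
\end{proof}

To produce irregularity, we need to know that resonances persist under perturbation.

\begin{lemma}\label{stable}
Let $\Psi_N$ be weights in \eqref{res}, and let $Y'\subset Y$ be a Lipschitz subdomain on which $\Psi_N\to1$ uniformly in some holomorphic frame. Assume that every sequence $y_N\in W_0^1(Y)$ with $\int(|y_N|^2+|\db y_N|^2)\Psi_N$ bounded has a subsequence that converges weakly in $W^1(Y')$ to an element of $W_0^1(Y')$ and satisfies $\int_{Y\setminus Y'}|y_N|^2\Psi_N\to0$. Then every resonance $s_*$ for $Y'$ with $\Psi=1$ is a limit of resonances for $\Psi_N$.
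\end{lemma}
\begin{proof}
The problems \eqref{res} are Fredholm of index zero, holomorphic in $s$, and invertible at $s=0$. So their resonances are isolated. Take a small closed disc about $s_*$ whose boundary contains no resonance of the limit problem. Suppose that, along a subsequence, the disc contains no resonance for $\Psi_N$.

For $g\in L^2(Y')$, let $y_N(s)$ solve \eqref{res} with right-hand side $\int_{Y'}g\,\overline{y'}$. The equation bounds the weighted norm of $\db y_N$ in terms of those of $y_N$ and $g$. The weighted norms of $y_N(s)$ are bounded on the boundary circle. Otherwise, normalizing and passing to the limit would produce a resonance of the limit problem there. By the maximum principle they are bounded at $s_*$. So the limit problem at $s_*$ is solvable for every $g$, which contradicts the Fredholm alternative.
\end{proof}

\begin{theorem}\label{T2}
Let $m\ge7$, $1\le q\le(m-3)/2$ and $s_0>0$. There is a smooth, compact, connected, pseudoconvex, orientable CR-submanifold of hypersurface type, of CR-dimension $m-1$, with the following property. For the Euclidean metric, $G_{m,q}$ and $G_{0,m-1-q}$ are exactly regular, while $G_{0,q}$ is not continuous on any $W^s$ with $s\ge s_0$.
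\end{theorem}
\begin{proof}
Take $k=\max(q,2)$, so that $d\ge2k+2$ and $|q-r|\le1$. Let $\mathbf s=(s_1,s_2,\dots)$ be finitely many holomorphic sections of $E^{-1}$ without common zeros on $\{\rho\le1\}$, and put $h_1=\sum|s_j|^2$. Embed $M$ by
\[
(z,\zeta,w)\mapsto(z,\zeta\otimes\mathbf s,w).
\]
Along $K$ the induced metric is $|dz|^2+h_1|d\zeta|^2+dt^2$. It is split in all degrees, with weight $1$ for $p=m$ and weight $h_1^\nu$ for $p=0$. By Lemma \ref{transfer}, $G_{m,q}$ is exactly regular. By \cite[Theorem 1]{BS}, so is $G_{0,m-1-q}$.

For $p=0$ we have $\Psi=(h/h_1)^\nu$. Give $X$ the complete flat metric $\sum|dz_j/z_j|^2$, and let $C_1\to\infty$ through the integers. The Bergman density of $(E^{-1},h^{-1})$, divided by $C_1^k$, then tends to a positive constant uniformly on compact sets \cite[Theorem 6.1.1]{MM}. By truncating an orthonormal basis and rescaling, we can make $h_1/h$ as close to $1$ as we wish, uniformly on $\{\rho\le1\}$.

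For $\Psi=1$, \eqref{Ray} provides a resonance. Lemma \ref{stable} with $Y'=Y$ provides one for suitable $C_1$ and $\mathbf s$. These choices do not involve $\beta$, so we can take $\beta$ so large that the resonance satisfies $|s|<s_0$. Proposition \ref{irreg} completes the proof.
\end{proof}

\section{Interpolation of exact regularity}

In Lemma \ref{transfer} the rotation may change with the degree. A conformal factor along $Y$ lets us break every rotation in degree $r$, while keeping one in each lower degree.

\begin{theorem}\label{T3}
Let $r\ge3$, $m\ge2r+5$ and $s_0>0$. There are a smooth, compact, connected, pseudoconvex, orientable CR-submanifold $M\subset\C^n$ of hypersurface type, of CR-dimension $m-1$, and a smooth Hermitian metric on $\C^n$, with the following properties. The operator $G_{m,q}$ is exactly regular for $1\le q\le r-2$ and for $r+2\le q\le m-r-3$. For $|q-r|\le1$, it is not continuous on any $W^s$ with $s\ge s_0$.
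\end{theorem}

For instance, when $m=11$, the operators $G_{11,1}$ and $G_{11,5}$ can be exactly regular while none of the three in between is.

\begin{proof}
Use the manifold of Section \ref{S5} with $k=r+1$, embedded as in the proof of Theorem \ref{T2}. For smooth real functions $f_j(z_0,z_j)$, $1\le j\le r$, choose a Hermitian metric on $\C^n$ that along $K$ restricts to
\[
e^{\sum_jf_j}\,|dz|^2+h|d\zeta|^2+e^{2\sum_j(1-j)f_j}\,|dw|^2.
\]
For $p=m$ it is split in every degree $l$, with weight
\[
\varpi_l=\exp\Bigl(\sum_{j=1}^r(j-1-l)f_j\Bigr).
\]
For $0\le l\le r-1$, this weight is independent of $\theta_{l+1}$. So Lemma \ref{transfer} gives exact regularity for $q\le r-2$. For $r+2\le q\le m-r-3$, both $c^+$ and $c^-$ are invertible, and Lemmas \ref{negl} and \ref{crit}(b) apply with $U=I$.

In degree $r$ we have $\Psi=h^\nu\exp(\sum_j\varphi_j)$, where the functions $\varphi_j=(r+1-j)f_j$ of $(z_0,z_j)$ are arbitrary. It remains to choose them so that there is a resonance.

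Let $\Delta=\{|z-1|\le1/2\}\subset\C$ and $Y'=Y\cap(\C^*\times\Delta^r)$. This set is convex in logarithmic coordinates, hence Lipschitz. Over it, $E^\nu$ has the holomorphic frame
\[
\mathbf e=\exp\Bigl(\frac\nu{2\pi i}\log z_0\sum_{j=1}^r\log z_j\Bigr),
\]
and
\[
\log(|\mathbf e|^2h^\nu)=\frac\nu\pi x_0\sum_{j=1}^r\theta_j+\nu C_1|x|^2.
\]
The right-hand side is a sum of functions of $(z_0,z_j)$. Choose smooth $\varphi_j^0(z_0,z_j)$ whose sum cancels it on $Y'$. Put $\varphi_j=\varphi_j^0+N\Gamma(z_j)$, where $\Gamma$ is smooth, vanishes on $\Delta$, and is strictly subharmonic outside $\Delta$. The resulting weight $\Psi_N$ equals $1$ on $Y'$ in the frame $\mathbf e$.

Let $\nabla$ be the Chern connection of $\Psi_N$. For $y\in W_0^1(Y)$, integration by parts gives
\[
2\int_Y|\db y|^2\Psi_N=\int_Y\Bigl(|\nabla y|^2+\sum_{j=0}^r(\log\Psi_N)_{j\bar j}|y|^2\Bigr)\Psi_N.
\]
Let $y_N$ be a sequence as in Lemma \ref{stable}. By this identity and Kato's inequality, $|y_N|\Psi_N^{1/2}$ is bounded in $W_0^1(Y)$, and $y_N$ is bounded in $W^1(Y')$. Moreover,
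\[
N\int_Y\sum_{j=1}^r\Gamma_{z\bar z}(z_j)\,|y_N|^2\Psi_N
\]
is bounded. So a subsequence of $|y_N|\Psi_N^{1/2}$ converges in $L^2$ to a $W^1$ function that vanishes outside $Y'$. The weak limit of $y_N$ in $W^1(Y')$ therefore has zero trace, and the hypothesis of Lemma \ref{stable} holds.

The limit problem on $Y'$ has a resonance by \eqref{Ray}. So $\Psi_N$ has one for large $N$. Finally choose $\beta$ large and apply Proposition \ref{irreg}.
\end{proof}

\begin{remarks}
1) For the Euclidean metric it remains open whether exact regularity interpolates across gaps of length at least four. In Theorem \ref{T1}(ii) the manifold depends on $s_1$. The metric in Theorem \ref{T3} is not K\"ahler along $Y$, so no embedding induces it.

2) The examples have real codimension greater than one, and the proofs use this. They do not decide the interpolation question for boundaries of domains in $\C^m$. There $p$ plays no role, so the symmetry of \cite{BS} already holds with $p$ fixed.

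3) The negative statements concern continuity on Sobolev spaces. We make no claim about preservation of $C^\infty$ in the irregular degrees.
\end{remarks}

\end{document}
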